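\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{indentfirst}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\Large\bf Unique ergodicity and mixing rates for the stochastic two-phase Stefan problem with arbitrary additive L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
{\bf Abstract.} We study the two-phase Stefan problem with an additive $L^2$-valued L\'evy heat source, which may have a Gaussian part. We prove that there is at most one invariant measure as soon as the source is not deterministic, however degenerate it is. An invariant measure exists under a logarithmic moment condition, which is also necessary for finite dimensional noise, and it attracts every initial law in $L^2$. If the noise has a moment of some positive order, the rate of mixing is always at least logarithmic. It is exponential under a mild condition, which is implied by the hypotheses of Ge, Shang, Zhai and Zhang. An example shows that in general the rate is no better than logarithmic.

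\vspace{3mm}{\bf Keywords.} Stochastic two-phase Stefan problem; Degenerate L\'evy noise; Ergodicity; Synchronization; Unique continuation; Mixing rates.
\end{minipage}
\end{center}

\section{Introduction}

This paper deals with the long time behaviour of the two-phase Stefan problem with a random heat source, written in enthalpy form:
\begin{equation}\label{eq}
\begin{cases}
dX(t)=\Delta\beta(X(t))\,dt+dL_t&\text{in }(0,\infty)\times D,\\
\beta(X)=0\ \text{ on }(0,\infty)\times\partial D,& X(0)=x.
\end{cases}
\end{equation}
Here $D\subset\R^n$ is a bounded connected open set with smooth boundary, $L$ is a L\'evy process in $L^2(D)$, and
\begin{equation}\label{beta}
\beta(r)=\begin{cases}ar,&r<0,\\0,&0\le r\le\rho,\\r-\rho,&r>\rho.\end{cases}
\end{equation}
The unknown $X$ is the enthalpy and $\beta(X)$ is the temperature. The constants $a>0$ and $\rho>0$ are the conductivity of the solid and the latent heat. No diffusion takes place in the mushy region $\{0\le X\le\rho\}$. Without noise, every function with values in $[0,\rho]$ is an equilibrium, so uniqueness of the invariant measure can only be an effect of the noise.

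For Wiener noise, Barbu and Da Prato \cite{BD} solved (\ref{eq}) and constructed an invariant measure; see also \cite{BDR}. As recorded in \cite{GSZZ}, uniqueness was left open there. Our starting point is the theorem of Ge, Shang, Zhai and Zhang \cite{GSZZ} for pure jump noise with L\'evy measure $\nu$. It has two hypotheses:

\smallskip
\noindent({\bf C1}) $\int_{|z|_2>1}|z|_2^\alpha\,\nu(dz)<\infty$ for some $\alpha\in(0,2)$;

\noindent({\bf C2}) the finite sums of points of $\operatorname{supp}\nu$ are dense in $L^2(D)$.
\smallskip

\noindent It states that there is a unique invariant measure, that the temperature lies in $H_0^1(D)$ almost surely under this measure, and that the Ces\`aro means of the laws converge to it weakly on $H^{-1}(D)$ when the initial law has a moment of order $\alpha$. Condition ({\bf C2}) gives irreducibility through the criterion of \cite{WYZZ}, and it requires the noise to act on all modes. For a related equation with a flat and discontinuous nonlinearity, Neu{\ss} \cite{N} proved unique ergodicity on an interval, for Wiener noise whose range contains a function bounded below by a positive constant. We know of no earlier uniqueness result for (\ref{eq}) with finite dimensional noise, and of no mixing rate.

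Our results and the ideas behind them are as follows.

\vskip 0.2cm
$\bullet$ Uniqueness. There is at most one invariant measure whenever $L$ is not deterministic. One Brownian motion, or one Poisson process, acting in an arbitrarily small ball is enough. In particular this settles the Gaussian case for every nonzero covariance. The proof does not use irreducibility. With positive probability the noise delivers a very large pulse, after which the latent heat is negligible and the solution follows a positively homogeneous equation. The monotonicity of the Rayleigh quotient, a known tool for homogeneous gradient flows \cite{HL,BB}, drives it towards a nonlinear eigenfunction. By unique continuation \cite{GL} this eigenfunction is nonzero almost everywhere. The mushy region therefore nearly disappears, and solutions approach each other.

\vskip 0.2cm
$\bullet$ Existence, support and convergence. We replace ({\bf C1}) by a logarithmic moment of the $H^{-1}$-norm of the jumps. For finite dimensional noise this is necessary and sufficient, as it is for Ornstein--Uhlenbeck processes \cite[\S17]{S}. The invariant measure has the regularity found in \cite{BD,GSZZ}. The laws themselves converge to it, weakly on $L^2(D)$, from every initial law.

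\vskip 0.2cm
$\bullet$ Rates. Given a moment of positive order, mixing is exponential unless the noise is confined to a thin exceptional cone. This covers ({\bf C1})--({\bf C2}) and, if $a\neq1$, every nonzero Wiener noise. Here we use the order-swapping method of Dubins and Freedman \cite{DF} and Butkovsky and Scheutzow \cite{BS}, for the order defined by the potentials $(-\Delta)^{-1}x$. One might expect exponential mixing for every random $L$. This is false: we prove a logarithmic rate for all random $L$, and we give examples in which nothing better holds. The examples rest on a mechanism akin to the persistence of corners in Hele-Shaw flow \cite{KLV}.

\vskip 0.2cm
Two questions are not settled here. We have no criterion for existence that is exact for every L\'evy measure (see Remark \ref{r:log}), and we do not claim that our condition for exponential mixing is necessary.

Section 2 contains the setting, the main results and examples. Section 3 develops the deterministic tools and a support estimate for the noise. Section 4 treats uniqueness, existence and support, and Section 5 treats rates. The letters $C$ and $c$ stand for positive constants that may differ between occurrences. They never depend on the initial data.

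\section{Framework and the main results}

\subsection{Stochastic Stefan problem}

We write $|\cdot|_2$ for the norm of $L^2=L^2(D)$, $\|u\|_1=|\nabla u|_2$ for that of $H_0^1(D)$, and $\ip{\cdot}{\cdot}$ for the $L^2$ product and the duality extending it. Let $H=H^{-1}(D)$ and $G=(-\Delta)^{-1}:H\to H_0^1(D)$. The norm of $H$ is $\|x\|=\|Gx\|_1$, and $B_R$ is the closed ball of radius $R$ about $0$ in $H$. The first Dirichlet eigenvalue of $-\Delta$ is $\lambda$, with eigenfunction $e_1>0$, $|e_1|_2=1$. Lebesgue measure is denoted by $|\cdot|$. We put
$$k=\min\{1,a\},\qquad K=\max\{1,a\},\qquad D(A)=\{x\in L^2:\beta(x)\in H_0^1(D)\}.$$

The noise is an arbitrary L\'evy process in $L^2$:
\begin{equation}\label{L}
L_t=\Big(bt+W_t+\int_0^t\!\!\int_{|z|_2\le1}z\,\tilde{\mathsf N}(dz\,ds)\Big)+\int_0^t\!\!\int_{|z|_2>1}z\,\mathsf N(dz\,ds)=:\tilde L_t+\hat L_t.
\end{equation}
Here $b\in L^2$, $W$ is a Wiener process with trace class covariance $\Sigma$, and $\mathsf N$ is an independent Poisson measure with L\'evy measure $\nu$. Jumps with $|z|_2>1$ are called \emph{big}, and $\nu_1$ is the finite measure $\nu|_{\{|z|_2>1\}}$. We call $L$ \emph{random} if $\Sigma\ne0$ or $\nu\neq0$. The setting of \cite{GSZZ} is $b=0$, $\Sigma=0$.

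Since the noise is additive, the equation can be solved path by path.

\begin{defn}
Let $x\in H$ and let $\ell:[0,\infty)\to L^2$ be c\`adl\`ag. A solution with data $(x,\ell)$ is a function $X$ such that $X-\ell\in C([0,\infty);H)\cap L^2_{loc}([0,\infty);L^2)$ and
\begin{equation}\label{sol}
GX(t)=Gx-\int_0^t\beta(X(s))\,ds+G\ell(t),\qquad t\ge0.
\end{equation}
\end{defn}

The operator $y\mapsto-\Delta\beta(y+\ell(t))$ is monotone, Lipschitz and coercive in the triple $L^2\subset H\subset(L^2)^*$. Hence there is exactly one solution \cite[Theorem 4.2.4 and Example 4.1.11]{LR}. We write $X(t,x)$ for the solution with $\ell=L$. By uniqueness and Lemma \ref{l:basic}(i), it is a Feller Markov process in $H$, with semigroup $(P_t)$. The strong and generalized solutions of \cite{GSZZ} are special cases. Lemma \ref{l:energy} shows that $X(t,x)\in L^2$ almost surely for each $t>0$. So $(P_t)$ and its restriction to $L^2$, called $(Q_t)$ in \cite{GSZZ}, have the same invariant measures. Invariant measures are always probability measures.

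Let $\beta_0(r)=r^+-ar^-$ be the function (\ref{beta}) with $\rho=0$, and let $S(t)$ be the semigroup of $u'=\Delta\beta_0(u)$ on $H$. We shall see that
$$\Lambda(z)=-\lim_{t\to\infty}t^{-1}\log\|S(t)z\|$$
exists and is finite for $z\neq0$. Set $\Lambda(0)=\infty$, and define
\begin{align*}
\cN&=\{z\in H:\Lambda(z)>K\lambda\},\\
\cZ&=\text{the closed convex cone in $L^2$ generated by }\operatorname{supp}\nu\cup\operatorname{Ran}\Sigma.
\end{align*}
The cone $\cN$ is thin: it meets each line parallel to $e_1$ at most once (Lemma \ref{l:N}). If $a=1$, it is the hyperplane $\ip{z}{e_1}=0$. We use the following conditions.

\smallskip
\noindent({\bf H1}) $\int\log(1+\|z\|)\,\nu_1(dz)<\infty$.

\noindent({\bf H2}) $\int\|z\|^\alpha\,\nu_1(dz)<\infty$ for some $\alpha\in(0,1]$.

\noindent({\bf H3}) $S(s)z_1+z_2\notin\cN$ for some $z_1,z_2\in\cZ$ and $s\ge0$.
\smallskip

\noindent Clearly ({\bf C1})$\Rightarrow$({\bf H2})$\Rightarrow$({\bf H1}).

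\subsection{Main results}

\begin{thm}\label{t:erg}
Let $L$ be random.

{\rm(i)} There is at most one invariant measure. If $\mu$ is invariant, then $\mu(D(A))=1$ and, for all $x,y\in H$, as $t\to\infty$,
$$\|X(t,x)-X(t,y)\|\to0\ \text{ a.s.},\qquad|X(t,x)-X(t,y)|_2\to0\ \text{ in probability}.$$
Moreover, for every probability measure $\pi$ on $H$, $P_t^*\pi\to\mu$ weakly as measures on $L^2$.

{\rm(ii)} Under {\rm({\bf H1})} an invariant measure exists. Suppose that $|z|_2\le C\|z\|$ for $\nu_1$-a.e.\ $z$, as is the case for finite dimensional noise. Then {\rm({\bf H1})} is also necessary for existence.
\end{thm}

\begin{rmk}\rm
The remaining case $L_t=bt$ is elementary. The equilibria are the solutions of $\beta(x)=Gb$, and there are infinitely many if $|\{Gb=0\}|>0$. Otherwise there is exactly one, $x_*$. For a stationary solution $\bar X$, the process $\|\bar X(t)-x_*\|$ is nonincreasing with constant law, hence constant. Then (\ref{diss}) below gives $\beta(\bar X)=Gb$, so that $\bar X=x_*$. Thus uniqueness fails exactly when $L_t=bt$ and $|\{Gb=0\}|>0$. In the setting of \cite{GSZZ}, it fails only for $\nu=0$.
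\end{rmk}

Let $d$ be the Wasserstein distance on $H$ with cost $1\wedge\|x-y\|$.

\begin{thm}\label{t:rate}
Let $L$ be random and assume {\rm({\bf H2})}. There are $C,\kappa>0$ such that, for $x,y\in H$ and $t\ge2$,
\begin{equation}\label{rate}
\E\big[1\wedge\|X(t,x)-X(t,y)\|\big]\le C(1+\|x\|^\alpha+\|y\|^\alpha)\,\varrho(t),
\end{equation}
and $d(P_t^*\delta_x,\mu)\le C(1+\|x\|^\alpha)\varrho(t)$, where

{\rm(i)} $\varrho(t)=(\log t)^{-\kappa}$ in all cases;

{\rm(ii)} $\varrho(t)=e^{-\kappa t}$ under {\rm({\bf H3})}.

\noindent Condition {\rm({\bf H3})} holds in each of the following cases:

{\rm(a)} $\cZ$ contains some $z\ne0$ for which $z$, or merely $Gz$, does not change sign;

{\rm(b)} $a=1$ and $\ip{z}{e_1}\ne0$ for some $z\in\cZ$;

{\rm(c)} $a\ne1$ and $z_1z_2<0$ on a set of positive measure for some $z_1,z_2\in\cZ$.
\end{thm}

\begin{thm}\label{t:slow}
Let $a=1$, let $D\subset\R^2$ be the unit disc with polar coordinates $(r,\vartheta)$, and let $m\ge3$ be an integer. Take $\psi=\psi_0(r)\sin m\vartheta$ with $0\ne\psi_0\in C_c^\infty((\frac12,1))$. Let $L_t=-l_t\Delta\psi$, where $l$ is a real random L\'evy process with bounded jumps, such as a Brownian motion or a Poisson process. Put $x_0=\rho/2$ and $x_1=x_0+\frac\rho4\sin m\vartheta$. Then, for all large $t$,
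$$d(P_t^*\delta_{x_0},P_t^*\delta_{x_1})\ge c\,(\log t)^{-2/(m-2)}.$$
\end{thm}

So ({\bf H3}) cannot be dropped from Theorem \ref{t:rate}(ii). Since $m$ is arbitrary, even the exponent $\kappa$ in Theorem \ref{t:rate}(i) cannot be chosen independently of the noise.

\subsection{Examples of noise}

{\bf Example 1: The noises of \cite{GSZZ}.} Under ({\bf C2}) we have $\cZ=L^2$, so case (a) applies. Hence ({\bf C1}) and ({\bf C2}) imply exponential mixing.

{\bf Example 2: Wiener noise.} For every $\Sigma\ne0$ and $\nu=0$ there is a unique invariant measure. Mixing is exponential if $a\ne1$, by (c) with $z_2=-z_1$. It is also exponential if $a=1$ and $\Sigma e_1\ne0$, by (b).

{\bf Example 3: One localized source.} Let $L_t=l_tz$, where $0\ne z\in L^2$ and $l$ is a real random L\'evy process. There is an invariant measure if and only if $\E\log(1+|l_1|)<\infty$, and it is then unique. If $z\ge0$ and $l_1$ has a moment of some positive order, mixing is exponential, however small the support of $z$ is.

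\section{Pathwise estimates and the limit equation}

\subsection{Basic estimates}

The results of this subsection and the next also hold for $\rho=0$. We have $|\beta-\beta_0|\le\rho$ and
\begin{equation}\label{slope}
k(r-s-\rho)^+\le\beta(r)-\beta(s)\le K(r-s),\qquad r\ge s.
\end{equation}
Let $\cW$ be the class of $y\in C([0,\infty);H)\cap L^2_{loc}([0,\infty);L^2)$ such that $(Gy)'\in L^2_{loc}([0,\infty);L^2)$. For $y\in\cW$ one has $\frac{d}{dt}\|y\|^2=2\ip{(Gy)'}{y}$. Put $I=[-\rho,2\rho]$.

\begin{lem}\label{l:basic}
Let $X$ and $X'$ be the solutions with data $(x,\ell)$ and $(x',\ell')$. Let $u$ be the solution with data $(x',\ell')$ when $\beta$ is replaced by $\beta_0$. Put $h=X-X'$, $g=\beta(X)-\beta(X')$ and $\delta=\ell-\ell'$. Then

{\rm(i)} $\displaystyle\|(h-\delta)(t)\|^2+\frac1K\int_0^t|g|_2^2\,ds\le\|x-x'\|^2+K\int_0^t|\delta|_2^2\,ds$;

{\rm(ii)} $\displaystyle\|(X-u-\delta)(t)\|^2+k\int_0^t|X-u|_2^2\,ds\le\|x-x'\|^2+C\int_0^t(\rho^2+|\delta|_2^2)\,ds$;

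{\rm(iii)} if $\ell=\ell'$, then $\|h\|$ is nonincreasing and
\begin{equation}\label{diss}
\frac d{dt}\|h\|^2=-2\ip gh\le-k|h|_2^2+k\rho^2\,|\{X(t)\in I\}|.
\end{equation}
\end{lem}

\begin{proof}
For (i), use $\frac d{dt}\|h-\delta\|^2=-2\ip g{h-\delta}$ and $gh\ge g^2/K$. For (ii), write $\beta(X)-\beta_0(u)=\fc\,(X-u)+f$ with $k\le\fc\le K$ and $|f|\le\rho$. Young's inequality gives
\begin{equation}\label{young}
\frac d{dt}\|X-u-\delta\|^2\le-k|X-u|_2^2+C(\rho^2+|\delta|_2^2).
\end{equation}
For (iii), (\ref{slope}) gives $gh\ge k|h|(|h|-\rho)\ge\frac k2(h^2-\rho^2)$ everywhere. At a point where $X\notin I$, at least half of the segment from $X$ to $X'$ lies outside $[0,\rho]$. There $gh\ge\frac k2h^2$.
\end{proof}

Let $\gamma=k\lambda/2$ and $R_0=\rho(|D|/\lambda)^{1/2}$. Since $|h|_2^2\ge\lambda\|h\|^2$, two solutions with the same forcing satisfy
\begin{align}
\|h(t)\|^2&\le e^{-2\gamma t}\|h(0)\|^2+k\rho^2\int_0^te^{-2\gamma(t-s)}|\{X(s)\in I\}|\,ds,\label{key}\\
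\|h(t)\|&\le e^{-\gamma t}\|h(0)\|+R_0.\label{absorb}
\end{align}
Also, adding a jump $z$ to the forcing changes the later values of the solution by at most $\|z\|$.

\subsection{Comparison principles}

Let $H_+$ be the cone of nonnegative distributions in $H$. We write $x\preceq y$ if $Gx\le Gy$ a.e. The polar cone of $H_+$ is $\{x\preceq0\}$, and $p\succeq0$ for $p\in H_+$. Let $\Pi$ be the metric projection of $H$ onto $H_+$. By Moreau's decomposition,
$$y\preceq\Pi y,\qquad\|\Pi y\|\le\|y\|,\qquad\Pi y=0\iff y\preceq0,$$
and $G\Pi y$ minimizes $\|v\|_1$ among all $v\in H_0^1(D)$ with $v\ge Gy$. For this obstacle problem, the Lewy--Stampacchia inequality \cite[Chapter 5]{R} reads
\begin{equation}\label{LS}
0\le\Pi y\le y^+\qquad\text{for }y\in L^2.
\end{equation}
These facts, and the next lemma, hold on any bounded Lipschitz domain.

\begin{lem}\label{l:comp}
Let $y\in\cW$ and $(Gy)'=-g$.

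{\rm(i)} If $g\ge0$ a.e.\ on $\{y>0\}$ and $y(0)\preceq0$, then $y(t)\preceq0$ for all $t$.

{\rm(ii)} If $gy\ge0$ a.e.\ and $y(0)\in H_+$, then $y(t)\in H_+$ for all $t$.

\noindent In particular, solutions with the same forcing preserve both $\preceq$ and the pointwise order.
\end{lem}

\begin{proof}
The function $y\mapsto\|\Pi y\|^2$ is $C^1$ on $H$, with gradient $2\Pi y$. Mollify $y$ in time. As $\Pi$ is continuous on $H$ and $|\Pi y|_2\le|y|_2$, we may pass to the limit in the chain rule, weakly in the factor $\Pi y$. This gives $\frac d{dt}\|\Pi y\|^2=-2\ip g{\Pi y}$, which is nonpositive in case (i) by (\ref{LS}). Since $\|y-\Pi y\|^2=\|y\|^2-\|\Pi y\|^2$, we also have $\frac d{dt}\|y-\Pi y\|^2=-2\ip g{y-\Pi y}$. By (\ref{LS}), $y-\Pi y$ vanishes or has the sign of $y$ at each point, and (ii) follows.
\end{proof}

\begin{lem}\label{l:barrier}
There is a constant $C_0$ such that the difference $h$ of any two solutions with the same forcing satisfies, for every $N\ge0$,
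\begin{equation}\label{barrier}
h(1)\preceq\big(C_0(1+\|h(0)+Ne_1\|)-Ne^{-K\lambda}\big)e_1.
\end{equation}
Consequently $|Gh(t)|\le C(1+\|h(0)\|)e_1$ in $D$ for $t\ge1$.
\end{lem}

\begin{proof}
Let $h=X-X'$ and $g=\beta(X)-\beta(X')$. Define
$$p(t)=e^{kt\Delta}\Pi(h(0)+Ne_1)\ge0,\qquad\bar p(t)=Ne^{-K\lambda t}e_1,\qquad y=h-(\rho+p-\bar p).$$
Then $y\in\cW$, $y(0)\preceq0$ and $(Gy)'=-(g-kp+K\bar p)$. On $\{y>0\}$, (\ref{slope}) gives
$$g\ge\big[\beta(X'-\bar p+\rho+p)-\beta(X'-\bar p)\big]-\big[\beta(X')-\beta(X'-\bar p)\big]\ge kp-K\bar p.$$
So $y(1)\preceq0$ by Lemma \ref{l:comp}. The function $G(\rho+p(1))$ vanishes on $\partial D$ and has $C^1(\bar D)$-norm at most $C(1+\|p(0)\|)$. By Hopf's lemma $e_1\ge c\operatorname{dist}(\cdot,\partial D)$, so $\rho+p(1)\preceq C_0(1+\|p(0)\|)e_1$. This proves (\ref{barrier}). For the last claim, apply (\ref{barrier}) with $N=0$ to $\pm h$ on $[t-1,t]$.
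\end{proof}

\subsection{The equation without latent heat}

Put $\Phi(x)=\int_D\int_0^{x(\xi)}\beta(r)\,dr\,d\xi$ for $x\in L^2$, and $\Phi=\infty$ on $H\setminus L^2$. This functional is convex and lower semicontinuous on $H$, and its subdifferential is $A=-\Delta\beta$ with domain $D(A)$ \cite{B1}. Likewise $S(t)$ is the gradient flow of $\Psi(u)=\frac12\ip{\beta_0(u)}u$. By \cite[Chapter III]{B2}, $u(t)=S(t)z$ is locally Lipschitz in $H$ for $t>0$, with $\beta_0(u(t))\in H_0^1(D)$ and $\frac d{dt}\Psi(u)=-\|u'\|^2$. If $z\in L^2$, then $\Psi(u(t))\to\Psi(z)$ as $t\downarrow0$, so $u(t)\to z$ in $L^2$ by uniform convexity. Note also that $S(t)(Nz)=NS(t)z$ for $N\ge0$.

The next lemma follows the method of \cite{HL,BB}.

\begin{lem}\label{l:profile}
Let $0\ne z\in H$. The limit $\Lambda=\Lambda(z)$ exists and lies in $(0,\infty)$. There are $t_j\to\infty$ and $\varphi\ne0$ such that
$$\frac{S(t_j)z}{\|S(t_j)z\|}\to\varphi\ \text{ in }H,\qquad S(t)\varphi=e^{-\Lambda t}\varphi,\qquad-\Delta\beta_0(\varphi)=\Lambda\varphi.$$
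If $z\notin\cN$, then $\varphi$ is a multiple of $e_1$. If $z\in L^2$, then
\begin{equation}\label{lower}
\|S(t)z\|\ge\|z\|\exp\big(-Kt|z|_2^2/\|z\|^2\big).
\end{equation}
\end{lem}

\begin{proof}
Let $u=S(\cdot)z$. While $u\ne0$, put $\mathcal R=2\Psi(u)/\|u\|^2\ge k\lambda$. From $\frac d{dt}\|u\|^2=-4\Psi(u)$ we get, for $t>0$,
\begin{equation}\label{ray}
(\log\|u\|)'=-\mathcal R,\qquad\mathcal R'=-2\|u'+\mathcal Ru\|^2/\|u\|^2\le0.
\end{equation}
Hence $u$ never vanishes, $\mathcal R$ decreases to $\Lambda$, and (\ref{lower}) holds. The vectors $u(t)/\|u(t)\|$, $t\ge1$, are bounded in $L^2$, so they converge in $H$ along some $t_j\to\infty$ to a unit vector $\varphi$. By homogeneity and continuity of $S(t)$,
$$\|S(t)\varphi\|=\lim_j\|u(t_j+t)\|/\|u(t_j)\|=e^{-\Lambda t}.$$
Applying (\ref{ray}) to $S(t)\varphi$ gives $(S(t)\varphi)'=-\Lambda S(t)\varphi$, which proves both identities for $\varphi$.

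Test the equation for $\Theta=\beta_0(\varphi)$ with $\Theta^\pm$. This gives $\|\Theta^+\|_1^2=\Lambda|\Theta^+|_2^2$ and $a\|\Theta^-\|_1^2=\Lambda|\Theta^-|_2^2$. If $\Theta$ changes sign, then neither $\Theta^+$ nor $\Theta^-$ is a multiple of $e_1$, so $\Lambda>\lambda$ and $\Lambda>a\lambda$. Thus for $z\notin\cN$, $\Theta$ is a Dirichlet eigenfunction of one sign, that is, a multiple of $e_1$.
\end{proof}

\begin{lem}\label{l:ucp}
If $\Lambda>0$, $\varphi\ne0$, $\beta_0(\varphi)\in H_0^1(D)$ and $-\Delta\beta_0(\varphi)=\Lambda\varphi$, then $\int_D|\varphi|^{-\kappa}d\xi<\infty$ for some $\kappa>0$. In particular $\varphi\ne0$ a.e.
\end{lem}

\begin{proof}
We use the theorem of Garofalo and Lin \cite{GL}. It says that if $v\not\equiv0$ solves $\operatorname{div}(M\nabla v)=0$ in a ball, with $M$ symmetric, uniformly elliptic and Lipschitz, then $|v|$ is locally a Muckenhoupt $A_p$ weight for some $p<\infty$. In particular a negative power of $|v|$ is integrable near the centre. (For $n<3$, add dummy variables.)

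The function $\Theta=\beta_0(\varphi)$ solves $\Delta\Theta+V\Theta=0$ with $V$ bounded. Near a point of $\partial D$, pass to boundary normal coordinates, and reflect $\Theta$ oddly and the metric evenly. Thus near every point of $\bar D$ we have an equation $\operatorname{div}(M\nabla\Theta)+\tilde V\Theta=0$ with $M$ Lipschitz and $\tilde V$ bounded. On a small ball it has a positive solution $w$, which is $C^1$ by the $W^{2,p}$ estimates. Then $v=\Theta/w$ solves $\operatorname{div}(w^2M\nabla v)=0$. So near each point either $\Theta\equiv0$, or a negative power of $|\Theta|$ is integrable. The points of the first kind form an open and closed subset of $\bar D$, which must be empty. Compactness of $\bar D$ finishes the proof.
\end{proof}

\begin{lem}\label{l:N}
{\rm(i)} If $z_1,z_2\in\cN$ and $z_1\preceq z_2$, then $z_1=z_2$.

{\rm(ii)} If $a\ne1$ and $z_1,z_2,z_1+z_2\in\cN$, then $S(t)z_1\cdot S(t)z_2\ge0$ in $D$ for all $t>0$.
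\end{lem}

\begin{proof}
For $t>0$, $u=S(t)z$ is a weak solution of the uniformly parabolic equation $u_t=\operatorname{div}(\beta_0'(u)\nabla u)$ with zero boundary values. By the De Giorgi--Nash theorem \cite[Chapter III]{LSU}, it is H\"older continuous on $\bar D\times[\delta,T]$ for $0<\delta<T$. By Schauder's estimates, $w=Gu$ has continuous derivatives $w_t,\nabla w,\nabla^2w$ on $\bar D\times(0,\infty)$.

Let $v\ge0$ have this regularity, vanish on $\partial D$, and satisfy $v_t\ge\fc\Delta v$ for some function $\fc$ with values in $[k,K]$. We claim that
\begin{equation}\label{smp}
|v(t)|_2=o(e^{-K\lambda t})\quad\Longrightarrow\quad v\equiv0.
\end{equation}
If $v\not\equiv0$, the strong maximum principle and Hopf's lemma \cite[Chapter 3]{PW} give $v(t_0)\ge\delta e_1$ for some $t_0,\delta>0$. Since $\delta e^{-K\lambda(t-t_0)}e_1$ is a subsolution, it stays below $v$. This proves (\ref{smp}).

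Write $u_i=S(\cdot)z_i$. In case (i), $v=G(u_2-u_1)$ is nonnegative by Lemma \ref{l:comp}. It solves $v_t=\fc\Delta v$, where $\fc$ is a difference quotient of $\beta_0$. So $v\equiv0$ by (\ref{smp}).

In case (ii), let $\sigma=\operatorname{sign}(1-a)$ and
$$y=\sigma\big(S(\cdot)(z_1+z_2)-u_1-u_2\big),\qquad f=\sigma\big(\beta_0(u_1)+\beta_0(u_2)-\beta_0(u_1+u_2)\big).$$
Then $f\ge0$, and $f>0$ exactly where $u_1u_2<0$. We have $y(0)=0$ and $(Gy)'=-\fc y+f$ with $k\le\fc\le K$. Lemma \ref{l:comp}(i), applied to $-y$, shows that $v=Gy\ge0$. As $v_t=\fc\Delta v+f$, (\ref{smp}) gives $v\equiv0$, and hence $f\equiv0$.
\end{proof}

Lemma \ref{l:N} proves the last part of Theorem \ref{t:rate}. Indeed, if ({\bf H3}) fails, then $\cZ\subset\cN$. Case (a) then contradicts part (i), because $0\in\cN$. Case (c) contradicts part (ii) on letting $t\downarrow0$. Case (b) is impossible because $S(t)=e^{t\Delta}$ for $a=1$.

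\begin{lem}\label{l:linear}
Let $0\ne z\in L^2$, and suppose that $S(s)z+z\in\cN$ for all $s\ge0$. Then there are $\Lambda,\delta>0$ and $\varphi$ as in Lemma \ref{l:ucp} such that $|e^{\Lambda t}S(t)z-\varphi|_2\le Ce^{-\delta t}$ for $t\ge0$.
\end{lem}

\begin{proof}
Let $u=S(\cdot)z$. Taking $s=0$ shows that $z\in\cN$, and so $u(s)\in\cN$ for all $s$. If $a\ne1$, Lemma \ref{l:N}(ii) gives $u(t)u(t+s)\ge0$ for all $t>0$, $s\ge0$. Let $\fc=a$ on $\bigcup_{t>0}\{u(t)<0\}$ and $\fc=1$ elsewhere. Then, for any value of $a$, we have $\beta_0(u(t))=\fc\,u(t)$ with $\fc$ independent of $t$. So $u$ solves the linear equation $u'=\Delta(\fc u)$.

The operator $u\mapsto-\Delta(\fc u)$ is self-adjoint in $H$. It is associated with the form $\int_D\fc u^2$, whose domain $L^2$ embeds compactly in $H$. Its eigenvectors therefore form an orthogonal basis of $L^2(D,\fc\,d\xi)$. Let $\varphi$ be the first nonzero spectral component of $z$, and $\Lambda$ its eigenvalue. The estimate follows, with $\delta$ the gap to the next eigenvalue. Finally, passing to the limit in $\beta_0(e^{\Lambda t}u)=\fc\,e^{\Lambda t}u$ gives $\beta_0(\varphi)=\fc\varphi$.
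\end{proof}

\subsection{Large pulses of the noise}

Let $\cZ_0$ consist of $\operatorname{Ran}\Sigma$ and the barycentres $\nu(E)^{-1}\int_Ez\,\nu(dz)$ of bounded Borel sets $E$ with $\nu(E)>0$ and $0\notin\bar E$. The closed convex cone generated by $\cZ_0$ is $\cZ$. If $L$ is random, then $\cZ_0\ne\{0\}$. For a path $\ell$ put
$$[\ell]_T^2=\int_0^T|\ell(t)|_2^2\,dt+|\ell(T)|_2^2.$$

\begin{lem}\label{l:pulse}
{\rm(i)} For $z\in\cZ_0$ there is $C$ such that, for all $T>0$ and integers $N\ge1/T$,
$$\P\big([L-Nz]_T^2\le CN(1+T)^3\big)\ge\exp\big(-C(N^3+T)\big).$$

{\rm(ii)} Let $\ell=\sum_{i=1}^jz_i\one_{[s_i,\infty)}$ with $z_i\in\cZ$ and $0\le s_i<T$, and let $\delta>0$. Then $\P([L-N\ell]_T\le\delta N)>0$ for all large $N$.
\end{lem}

\begin{proof}
(i) We split $L=L^0+L^1$ into independent L\'evy processes and choose an event $F^1$ for $L^1$.

If $z$ is the barycentre of $E$, let $L^1$ be the sum of the jumps lying in $E$. Let $F^1$ be the event that it has $N$ jumps in $[0,1/N]$ and none in $(1/N,T]$. Then $\P(F^1)=e^{-\nu(E)T}(\nu(E)/N)^N/N!$, and given $F^1$ the jumps are independent, bounded and of mean $z$. If $z=\Sigma y\ne0$, let $L^1_t=w_tz$ with the real Wiener process $w_t=\ip{W_t}y/\ip{\Sigma y}y$, and let $F^1=\{|w_{1/N}-N|\le1\}$. If $z=0$, take $L^1=0$ and let $F^1$ be the sure event.

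In all cases $\P(F^1)\ge e^{-C(N^3+T)}$. Moreover $\E[|L_t^1-Nz|_2^2\mid F^1]$ is at most $CN^2$ for $t<1/N$, and at most $C(N+t)$ for $1/N\le t\le T$. Let $F^0$ be the event that $L^0$ has no big jump in $[0,T]$. Then $\P(F^0)\ge e^{-CT}$ and $\E[|L^0_t|_2^2\mid F^0]\le C(t+t^2)$. Hence $\E\big[[L-Nz]_T^2\mid F^0\cap F^1\big]\le CN(1+T)^3$, and Markov's inequality gives (i).

(ii) After approximating $\ell$ in $[\cdot]_T$, we may assume that $0=s_1<\dots<s_j<s_{j+1}:=T$ and $z_i=r_iz_i'$ with $r_i>0$, $z_i'\in\cZ_0$. Apply (i), with $\lfloor Nr_i\rfloor$ and $z_i'$, to the increments of $L$ on each $[s_i,s_{i+1}]$. These events are independent. On their intersection $[L-N\ell]_T=O(N^{1/2})$.
\end{proof}

\section{Ergodicity}

From now on $L$ is random. When $\mu$ is an invariant measure, $\bar X$ denotes the solution whose initial value has law $\mu$ and is independent of $L$.

\subsection{Uniqueness of the invariant measure}

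Fix $0\ne z\in\cZ_0$. Let $E_{N,T}$ be the event in Lemma \ref{l:pulse}(i), and put
$$\omega_N(s)=|\{|S(s)z|\le N^{-1/4}\}|.$$

\begin{prop}\label{p:contr}
Let $R>0$, $T\ge1$ and $N\ge(4\rho)^{4/3}$. On $E_{N,T}$, for all $x,y\in B_R$,
\begin{equation}\label{contr}
\|X(T,x)-X(T,y)\|^2\le C_R\Big(e^{-2\gamma T}+\frac{(1+T)^3}{N^{1/2}}+\int_0^Te^{-2\gamma(T-s)}\omega_N(s)\,ds\Big).
\end{equation}
The right-hand side can be made arbitrarily small by the choice of $T$ and $N$.
\end{prop}

\begin{proof}
Lemma \ref{l:basic}(ii), with $x'=0$ and $\ell'\equiv Nz$, shows that on $E_{N,T}$
$$\int_0^T|X(s,x)-NS(s)z|_2^2\,ds\le C_RN(1+T)^3.$$
At a point where $X\in I$ and $|S(s)z|>N^{-1/4}$, we have $|X-NS(s)z|\ge N^{3/4}/2$. By Chebyshev's inequality, such points fill a subset of $(0,T)\times D$ of measure at most $C_R(1+T)^3N^{-1/2}$. Now (\ref{key}) gives (\ref{contr}).

Take $t_j$ and $\varphi$ from Lemma \ref{l:profile}, and let $T=t_j+T'$. As $N\to\infty$, the upper limit of the bracket in (\ref{contr}) is at most
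$$Ce^{-2\gamma T'}+\int_0^{T'}|\{S(t_j+s)z=0\}|\,ds.$$
By Lemma \ref{l:basic}(ii) with $\rho=0$, the functions $S(t_j+s)z/\|S(t_j)z\|$ converge to $e^{-\Lambda s}\varphi$ in $L^2((0,T')\times D)$. The limit is nonzero a.e.\ by Lemma \ref{l:ucp}. Hence the last integral tends to $0$ as $j\to\infty$. It remains to choose $T'$, then $j$, then $N$ large.
\end{proof}

\begin{prop}\label{p:sync}
If $\mu$ is invariant, then almost surely $\|X(t,x)-\bar X(t)\|\to0$ for all $x\in H$. In particular $\mu$ is the only invariant measure.
\end{prop}

\begin{proof}
Fix $x\in H$ and $R,\varepsilon>0$, and let $h=X(\cdot,x)-\bar X$. By Proposition \ref{p:contr} there are $T$ and an event of positive probability on which the time $T$ image of $B_{R+R_0+1}$ has diameter at most $\varepsilon$. Let $E_j$ be the same event for the increments of $L$ on $[jT,(j+1)T]$. It is independent of the past at time $jT$.

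By Fatou's lemma, with probability at least $\mu(B_R)$ we have $\bar X(jT)\in B_R$ for infinitely many $j$. On that event, by the conditional Borel--Cantelli lemma, $E_j\cap\{\bar X(jT)\in B_R\}$ almost surely occurs infinitely often. By (\ref{absorb}), $\|h(jT)\|\le R_0+1$ for large $j$, so $\|h((j+1)T)\|\le\varepsilon$ for some $j$. As $\|h\|$ is nonincreasing, $\P(\lim_t\|h(t)\|\le\varepsilon)\ge\mu(B_R)$. Let $R\to\infty$ and then $\varepsilon\to0$. The contraction property extends the conclusion from a countable dense set to all $x$. It follows that $P_t^*\pi\to\mu$ weakly on $H$ for every $\pi$, and this gives uniqueness.
\end{proof}

\subsection{Existence of invariant measures}

Let $\tilde X(t,x)$ be the solution driven by $\tilde L$, see (\ref{L}).

\begin{lem}\label{l:moment}
Under {\rm({\bf H1})}, the family $(\|X(t,x)\|)_{t\ge0}$ is bounded in probability. Under {\rm({\bf H2})},
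\begin{equation}\label{lyap}
\E\|X(t,x)\|^\alpha\le e^{-\alpha\gamma t}\|x\|^\alpha+C.
\end{equation}
\end{lem}

\begin{proof}
Let $\eta_1=R_0+\sup_{t\le1}\|X(t,0)\|$, and define $\eta_j$ in the same way from the increments of $L$ on $[j-1,j]$. These variables are independent and identically distributed. Iterating (\ref{absorb}) gives
$$\|X(t,x)\|\le e^{-\gamma t}\|x\|+e^\gamma\sum_{j=1}^{\lceil t\rceil}e^{-\gamma(\lceil t\rceil-j)}\eta_j.$$
The sum is stochastically dominated by $\sum_{j\ge0}e^{-\gamma j}\eta_{j+1}$. Next, $\eta_1$ is at most $R_0+\sup_{t\le1}\|\tilde X(t,0)\|$ plus the sum of the $H$-norms of the big jumps in $[0,1]$. The supremum is square integrable by Lemma \ref{l:basic}(ii) with $u=0$ and Doob's inequality. Thus ({\bf H1}) gives $\E\log(1+\eta_1)<\infty$, and the series converges almost surely by the Borel--Cantelli lemma. Similarly ({\bf H2}) gives $\E\eta_1^\alpha<\infty$, and (\ref{lyap}) follows by subadditivity of $r^\alpha$.
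\end{proof}

\begin{lem}\label{l:energy}
For $t>0$, $\delta\in(0,1]$ and $x\in H$,
\begin{align}
\E\Phi(\tilde X(t,x))+\tfrac12\E\int_0^t\|\beta(\tilde X(s,x))\|_1^2\,ds&\le\Phi(x)+Ct,\label{en1}\\
\E\Phi(\tilde X(\delta,x))+\tfrac12\E\int_{\delta/2}^\delta\|\beta(\tilde X(s,x))\|_1^2\,ds&\le C\delta^{-1}(1+\|x\|^2).\label{en2}
\end{align}
Moreover $X(t,x)\in L^2$ almost surely.
\end{lem}

\begin{proof}
For (\ref{en1}) we may assume $x\in L^2$. Write $\tilde L_s=bs+M_s$, where $M$ is a martingale with $\E|M_s|_2^2\le Cs$. Let $\tau=t/j$, and let $X^j$ be the solution driven by $bs+M_{\tau\lfloor s/\tau\rfloor}$. Between grid points $(X^j)'+AX^j=b$, so the chain rule for gradient flows \cite[Chapter III]{B2} gives
$$\frac d{ds}\Phi(X^j)\le-\tfrac12\|\beta(X^j)\|_1^2+\tfrac12\|b\|^2.$$
At a grid point, $X^j$ makes a centred jump $\zeta$ independent of the past. Since $\Phi(y+\zeta)\le\Phi(y)+\ip{\beta(y)}\zeta+\frac K2|\zeta|_2^2$, this raises $\E\Phi$ by at most $C\tau$. So (\ref{en1}) holds for $X^j$. By Lemma \ref{l:basic}(i), $X^j(t)\to\tilde X(t)$ in $H$ and $\beta(X^j)\to\beta(\tilde X)$ in $L^2((0,t)\times D)$, in mean square. Lower semicontinuity and Fatou's lemma give (\ref{en1}).

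Lemma \ref{l:basic}(ii) with $u=0$ gives $\E\int_0^1\Phi(\tilde X(s,x))\,ds\le C(1+\|x\|^2)$. Apply (\ref{en1}) from time $s$ to time $\delta$ and average over $s\in(0,\delta/2)$. This proves (\ref{en2}). Finally, with probability at least $1-C\delta$ there is no big jump in $[t-\delta,t]$. On this event $X$ agrees there with $\tilde X$ restarted from $X(t-\delta)$. So (\ref{en2}) gives $\P(X(t,x)\in L^2)\ge1-C\delta$ for all small $\delta$.
\end{proof}

\begin{prop}\label{p:exist}
If $(\|X(t,0)\|)_{t\ge0}$ is bounded in probability, there is an invariant measure. In particular there is one under {\rm({\bf H1})}.
\end{prop}

\begin{proof}
Restarting at time $t-\delta$ as above, we find for $t\ge1$ that
$$\P\big(\Phi(X(t,0))>J\big)\le C\delta+\P(\|X(t-\delta,0)\|>R)+\frac{C(1+R^2)}{\delta J}.$$
Sublevel sets of $\Phi$ are bounded in $L^2$, hence compact in $H$. So $(P_t^*\delta_0)_{t\ge1}$ is tight, and the Krylov--Bogoliubov theorem applies.
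\end{proof}

\begin{prop}\label{p:nec}
Suppose that $|z|_2\le C\|z\|$ for $\nu_1$-a.e.\ $z$ and that an invariant measure $\mu$ exists. Then {\rm({\bf H1})} holds.
\end{prop}

\begin{proof}
Suppose not. Let $Y=Y(z)=\log(1+\|z\|)$ and $\Upsilon(r)=\int(Y\wedge r)\,d\nu_1$. Then $\Upsilon(r)\uparrow\infty$, and $r/\Upsilon(r)$ is nondecreasing. As in Erickson's test \cite{E}, we have $\int Y/\Upsilon(Y)\,d\nu_1=\infty$. Indeed, $(Y\wedge r)/\Upsilon(r)\le Y/\Upsilon(Y)$, so otherwise dominated convergence would give $1=\int(Y\wedge r)/\Upsilon(r)\,d\nu_1\to0$ as $r\to\infty$.

Hence for every $M$ there are $T<\infty$ and a Borel set $E$ of $ds\otimes\nu_1$-measure $1$ such that, for $(s,z)\in E$,
$$Y>M,\qquad0<s<T,\qquad s<\frac Y{8\Upsilon(Y)},\qquad|z|_2\le C\|z\|.$$
Let $X^{s,z}$ be $\bar X$ with an extra jump $z$ inserted at time $T-s$. Let $\mathsf N_E$ count the pairs $(s,z)\in E$ such that $L$ has the jump $z$ at time $T-s$. It is a Poisson variable with mean $1$. The Mecke formula \cite[Theorem 4.1]{LP} and the Cauchy--Schwarz inequality give
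\begin{equation}\label{mecke}
\int_E\P(\|X^{s,z}(T)\|>M)\,ds\,\nu_1(dz)=\E\big[\mathsf N_E\one_{\{\|\bar X(T)\|>M\}}\big]\le\sqrt{2\mu(H\setminus B_M)}.
\end{equation}

Fix $(s,z)\in E$, with $M$ so large that $s\le Y$. By Lemma \ref{l:basic},
$$\|X^{s,z}(T)-S(s)z\|\le\|\bar X(T-s)\|+\sum_i\|z_i\|+\zeta.$$
Here $z_i$ are the big jumps of $L$ in $(T-s,T]$, and $\zeta$ accounts for $\tilde L$ and $\rho$, with $\E\zeta^2\le C(1+s)^3$. The probability that $Y(z_i)>Y/2$ for some $i$ is at most $2s\Upsilon(Y)/Y\le1/4$. With probability tending to $1$ as $M\to\infty$, uniformly on $E$, there are at most $Y^2$ big jumps and the other two terms are at most $e^{Y/2}$. So for large $M$ the right-hand side is at most $e^{2Y/3}$ with probability at least $1/2$. On the other hand $s\le Y/\Upsilon(M)$, so (\ref{lower}) gives $\|S(s)z\|\ge e^{3Y/4}$ for large $M$. The left-hand side of (\ref{mecke}) is therefore at least $1/2$, while the right-hand side tends to $0$. This is a contradiction.
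\end{proof}

\begin{rmk}\label{r:log}\rm
Some restriction on the frequencies of the jumps is needed in Proposition \ref{p:nec}. Let $a=1$, $L=\hat L$ and $\nu=\sum_j2^{-j}\delta_{z_j}$. Here $z_j$ is an eigenfunction of $-\Delta$ with eigenvalue $\lambda_j\ge2^j$ and $|z_j|_2=e^{\lambda_j}$. Then ({\bf H1}) fails. But the heat flow reduces each jump to unit size in unit time, so the solution of $dZ=\Delta Z\,dt+dL$ is bounded in probability. By (\ref{young}), $\|X-Z\|$ is bounded. Hence Proposition \ref{p:exist} provides an invariant measure.
\end{rmk}

\subsection{Support of the invariant measure and convergence in $L^2$}

\begin{prop}\label{p:L2}
If $\mu$ is invariant, then $\mu(D(A))=1$, and $|X(t,x)-\bar X(t)|_2\to0$ in probability for every $x\in H$.
\end{prop}

\begin{proof}
Suppose there is no big jump in $[0,\delta]$. Then (\ref{en2}) shows that, almost surely, $\bar X(s)\in D(A)$ for a.e.\ $s\in(\delta/2,\delta)$. By stationarity $\mu(D(A))\ge1-C\delta$, and $\delta$ is arbitrary.

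Let $X=X(\cdot,x)$, $h=X-\bar X$ and $g=\beta(X)-\beta(\bar X)$. By (\ref{slope}), $|h|\le(\rho\wedge|h|)+|g|/k$. We treat the two terms in turn.

{\bf Step 1.} Let $X^\vee$ and $X^\wedge$ be the solutions started at time $1$ from $X(1)\vee\bar X(1)$ and $X(1)\wedge\bar X(1)$. Lemma \ref{l:comp} and Proposition \ref{p:sync} give
$$\ip{|h(t)|}{e_1}\le\ip{X^\vee(t)-X^\wedge(t)}{e_1}\to0.$$
Since $e_1>0$, it follows that $\rho\wedge|h(t)|\to0$ in $L^2$, in probability.

{\bf Step 2.} Put $\varepsilon_t=\ip{\beta(\bar X(t))}{h(t)}$. Then $|\varepsilon_t|\le\|\beta(\bar X(t))\|_1\|h(t)\|\to0$ in probability, because the first factor is finite and has a fixed law. As $\beta$ is monotone and $K$-Lipschitz,
\begin{equation}\label{breg}
\varepsilon_t+\frac1{2K}|g(t)|_2^2\le\Phi(X(t))-\Phi(\bar X(t))\le\varepsilon_t+\ip{g(t)}{h(t)}.
\end{equation}
Let $\theta(r)=1-e^{-r}$, $F(t)=\E\theta(\Phi(X(t)))$ and $\bar F=\int\theta(\Phi)\,d\mu$. A big jump occurs in $[s,t]$ with probability at most $C(t-s)$. So (\ref{en1}), Jensen's inequality and the Markov property give $F(t)\le F(s)+C(t-s)$ for $s<t$. Average this over $s\in[t-\delta,t]$ and use the upper bound in (\ref{breg}):
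$$F(t)\le\bar F+C\delta+\frac1\delta\int_{t-\delta}^t\E\big[1\wedge|\varepsilon_s|+1\wedge\ip{g(s)}{h(s)}\big]ds.$$
By (\ref{diss}), $\int_0^\infty\ip gh\,ds<\infty$ almost surely. Hence $\limsup_tF(t)\le\bar F$. The lower bound in (\ref{breg}) and the identity $\theta(r+r')=\theta(r)+e^{-r}\theta(r')$ give
$$F(t)\ge\bar F+\E\big[e^{-\Phi(\bar X(t))}\theta(|g(t)|_2^2/2K)\big]-\E[1\wedge|\varepsilon_t|].$$
The middle term must therefore tend to $0$. Since $\Phi(\bar X(t))$ is finite and has a fixed law, $|g(t)|_2\to0$ in probability.
\end{proof}

It follows that $P_tf(x)\to\int f\,d\mu$ for all $x\in H$ and all bounded Lipschitz functions $f$ on $L^2$. We may integrate this against any $\pi$. Thus Propositions \ref{p:sync}, \ref{p:exist}, \ref{p:nec} and \ref{p:L2} prove Theorem \ref{t:erg}.

\section{Rates of convergence}

Assume ({\bf H2}). By (\ref{lyap}), $\int\|x\|^\alpha d\mu<\infty$. The bound on $d(P_t^*\delta_x,\mu)$ in Theorem \ref{t:rate} thus follows by integrating (\ref{rate}) against $\mu(dy)$, and it suffices to prove (\ref{rate}) for large $t$.

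Let $V(x,y)=\|x\|^\alpha+\|y\|^\alpha$. By (\ref{lyap}) there are $T_0,M\ge1$ such that, for $T\ge T_0$, every coupling $(X',Y')$ of $P_T^*\delta_x$ and $P_T^*\delta_y$ satisfies
\begin{equation}\label{drift}
\E V(X',Y')\le\tfrac12V(x,y)+M.
\end{equation}
Fix $R=(8M)^{1/\alpha}$. The next lemma is the weighted argument of Hairer and Mattingly \cite{HM}.

\begin{lem}\label{l:harris}
Let $(X_j,Y_j)$ be a Markov chain on $H\times H$ whose steps satisfy {\rm(\ref{drift})}. Let $\mathcal A$ be an absorbing set which is reached in one step with probability at least $p$ from every point of $B_R\times B_R$. Then
$$\P_{x,y}\big((X_j,Y_j)\notin\mathcal A\big)\le(1-p/4)^j(1+V(x,y)).$$
\end{lem}

\begin{proof}
Let $\eta=p/(2M)$ and $U=\one_{\mathcal A^c}(1+\eta V)$, and let $\mathcal P$ be the transition operator. On $\mathcal A$ we have $\mathcal PU=0$. Where $V\le8M$, we have $\mathcal PU\le1-p/2+\eta V/2$. Where $V>8M$, we have $\eta V>4p$ and $\mathcal PU\le1+p/2+\eta V/2$. In all cases $\mathcal PU\le(1-p/4)U$. Now iterate.
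\end{proof}

\subsection{Exponential mixing}

\begin{proof}[Proof of Theorem \ref{t:rate}(ii)]
{\bf Step 1: Reversing the order.} Take $z_1,z_2,s$ from ({\bf H3}), and let $\ell=z_1\one_{[0,\infty)}+z_2\one_{[s,\infty)}$. Let $u$ solve the equation with $\beta_0$ and data $(0,\ell)$. Then $u(t)=S(t-s)(S(s)z_1+z_2)$ for $t\ge s$. Put $\eta=e^{-K\lambda}/(4C_0)$, with $C_0$ from Lemma \ref{l:barrier}. By Lemma \ref{l:profile} there are $T>\max\{s,T_0\}$ and $\sigma\ne0$ with $\|u(T)-\sigma e_1\|\le\eta|\sigma|$.

Lemma \ref{l:basic}(ii) gives $\|X(T,x)-Nu(T)\|\le C(R+\sqrt T+[L-N\ell]_T)$ for $x\in B_R$. So by Lemma \ref{l:pulse}(ii), for each large $N$ there is an event $E'$ of positive probability on which
$$\|X(T,x)-N\sigma e_1\|\le2\eta N|\sigma|\qquad\text{for all }x\in B_R.$$
There are also $R'$ and an event $E''$ of positive probability, both independent of $N$, on which $X(T,B_R)\subset B_{R'}$.

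Drive $x,y\in B_R$ by independent copies of $L$ on $[0,T]$, and by a common copy on $[T,T+1]$. Let $h$ be the first solution minus the second. If $\sigma<0$, consider the event that the first noise lies in $E'$ and the second in $E''$. If $\sigma>0$, exchange $E'$ and $E''$. In both cases the event has a probability $p>0$ that does not depend on $x,y$, and on it $\|h(T)+N|\sigma|e_1\|\le2\eta N|\sigma|+R'$. Lemma \ref{l:barrier} now gives
$$h(T+1)\preceq\big(C_0(1+R')-\tfrac12N|\sigma|e^{-K\lambda}\big)e_1\preceq0,$$
once $N$ is fixed large enough.

{\bf Step 2: Increasing observables.} Define a chain with time step $T+1$ as follows. Use a common noise if the current pair lies in $\mathcal A=\{(x,y):x\preceq y\}$, and use the coupling of Step 1 otherwise. By Lemma \ref{l:comp}, $\mathcal A$ is absorbing, and $P_t$ preserves $\preceq$-increasing functions. Hence Lemma \ref{l:harris} gives, for every $\preceq$-increasing Borel function $f:H\to[0,1]$ and all $x,y\in H$,
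\begin{equation}\label{incr}
|P_tf(x)-P_tf(y)|\le C\varpi e^{-ct},\qquad\varpi:=1+\|x\|+\|y\|.
\end{equation}

{\bf Step 3: Pathwise distance.} First let $x\preceq y$, and put $h=X(\cdot,y)-X(\cdot,x)$. Then $v=Gh\ge0$, and $0\le\ip h{e_1}=\lambda\ip v{e_1}\le C\varpi$. For $J\ge2$, let $f_J$ be the increasing function $\ip\cdot{e_1}$ truncated at $\pm J$. We have
$$1\wedge\ip{h(t)}{e_1}\le f_J(X(t,y))-f_J(X(t,x))+\one_{\{|\ip{X(t,x)}{e_1}|>J-1\}}.$$
By (\ref{incr}) and (\ref{lyap}), the expectation is at most $C\varpi(Je^{-ct}+J^{-\alpha})$. Taking $J=2e^{ct/2}$ and decreasing $c$, we obtain $\E\ip{v(t)}{e_1}\le C\varpi^2e^{-ct}$. For $t\ge1$, Lemma \ref{l:barrier} gives $0\le v(t)\le C\varpi e_1$, so $\E|v(t)|_2^2\le C\varpi^3e^{-ct}$. By (\ref{diss}), $\int_t^{t+1}|h|_2^2\,ds\le C\varpi^2$. Since $\|h\|^2=\ip vh$ is nonincreasing,
$$\E\|h(t+1)\|^4\le\E\Big[\int_t^{t+1}|v|_2^2\,ds\int_t^{t+1}|h|_2^2\,ds\Big]\le C\varpi^5e^{-ct}.$$
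For arbitrary $x,y$, the point $x+\Pi(y-x)$ lies above both in the order $\preceq$ and has norm at most $2\varpi$. So the last bound holds for all pairs. Consequently
$$\E[1\wedge\|h(t)\|]\le\min\{1,C\varpi^{5/4}e^{-ct/4}\}\le C\varpi^\alpha e^{-\alpha ct/5},$$
which is (\ref{rate}).
\end{proof}

\subsection{A logarithmic rate for every random noise}

\begin{proof}[Proof of Theorem \ref{t:rate}(i)]
By part (ii) we may assume that ({\bf H3}) fails. Then Lemma \ref{l:linear} applies to the vector $z\in\cZ_0$ fixed in Section 4.1. Let $q=4\Lambda+2\delta$ and $N=\lceil e^{qT}\rceil$. For $s\le T$ we have $N^{-1/4}e^{\Lambda s}\le e^{-\delta s/2}$. Lemmas \ref{l:ucp} and \ref{l:linear} and Chebyshev's inequality give
$$\omega_N(s)\le|\{|\varphi|\le2e^{-\delta s/2}\}|+|\{|e^{\Lambda s}S(s)z-\varphi|>e^{-\delta s/2}\}|\le Ce^{-cs}.$$
Let $T$ be large. By (\ref{contr}), on $E_{N,T}$ the time $T$ image of $B_R$ has diameter at most $\varepsilon_T:=Ce^{-cT}$. By Lemma \ref{l:pulse}(i), $\P(E_{N,T})\ge p_T:=\exp(-Ce^{3qT})$.

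Apply Lemma \ref{l:harris} to the chain $(X(jT,x),X(jT,y))$ and the absorbing set $\{\|x-y\|\le\varepsilon_T\}$. This yields
$$\E[1\wedge\|X(t,x)-X(t,y)\|]\le\varepsilon_T+(1+V(x,y))\exp\big(-\tfrac14p_T\lfloor t/T\rfloor\big).$$
For large $t$, choose $T=(\log\log t)/(6q)$. Then $\varepsilon_T=C(\log t)^{-c/(6q)}$ and $p_T=\exp(-C\sqrt{\log t})\ge t^{-1/4}$. The exponential in the last term is thus at most $e^{-\sqrt t}$, and (\ref{rate}) follows.
\end{proof}

\subsection{Slow mixing}

\begin{proof}[Proof of Theorem \ref{t:slow}]
We show that, with probability at least $3/4$, a disc of logarithmically small radius about the origin is still untouched at time $t$.

Let $x\in\{x_0,x_1\}$, $X=X(\cdot,x)$ and $f=x-\rho/2$, so that $|f|\le\rho/4$. The function $\bar\beta(r)=\beta(r+\rho/2)$ is odd. It satisfies $\bar\beta(r)\ge r-\rho/2$ for all $r$, and $\bar\beta(r)\ge0$ for $r\ge-\rho/2$. Both $f$ and $L$ are odd under reflection in the lines $\vartheta=j\pi/m$, $j\in\mathbb Z$. By uniqueness, so is $X-x$. For functions with this symmetry, $G$ restricts to the Green operator $G_\Gamma$ of the sector $\Gamma=\{0<r<1,\ 0<\vartheta<\pi/m\}$.

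{\bf Step 1: The linear equation.} Let $dZ=\Delta Z\,dt+dL$ with $Z(0)=0$, and put
$$w(s)=GZ(s)=\int_0^se^{(s-s')\Delta}\psi\,dl_{s'},\qquad\mathsf M=\sup_{s\le t}\|w(s)\|_{C^1(\bar D)}.$$
The function $w$ has the same symmetry. The $C^1$-norms of $e^{s\Delta}\psi$ and $e^{s\Delta}\Delta\psi$ are at most $Ce^{-\lambda s}$. Integrating by parts on each unit time interval, we get
$$\mathsf M\le C\max_{1\le j\le t+1}\ \sup_{s\in[j-1,j]}|l_s-l_{j-1}|.$$
Since the jumps of $l$ are bounded, these suprema have exponential moments \cite[\S25]{S}. Hence $\P(\mathsf M\le C\log t)\ge3/4$ for $t\ge2$.

{\bf Step 2: A barrier.} Let $\chi$ be smooth and radial, with $0\le\chi\le1$, $\chi=0$ for $r\le1/4$ and $\chi=1$ for $r\ge1/2$. Then $\chi\psi=\psi$, and up to time $t$,
$$|\Delta(\chi w)+\chi Z|\le C_1\mathsf M\,\one_{\{r\ge1/4\}}.$$
Let $v_0=G_\Gamma\one_{\{r\ge1/4\}}\ge0$. In $\Gamma\cap\{r<1/4\}$ it is harmonic, of finite energy and zero on both sides of the sector. So it has the form $\sum_{j\ge1}c_jr^{jm}\sin jm\vartheta$ there, and $|v_0|+r|\nabla v_0|\le Cr^m$ for $r\le1/8$. For $\delta\le1/16$ put
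$$\bar v=(C_1\mathsf M+\rho)\,\chi(\cdot/4\delta)\,v_0\ge0.$$
Then $\bar v=0$ for $r\le\delta$, and $-\Delta\bar v=C_1\mathsf M+\rho$ for $r\ge1/4$. For $r<1/4$ we have $|\Delta\bar v|\le C(\mathsf M+1)\delta^{m-2}$. Choose $\delta=c(\log t)^{-1/(m-2)}$ with $c$ small, so that this bound is at most $\rho/4$ on the event of Step 1. From now on we work on that event.

Put $q=-\Delta(\chi w+\bar v)$. We claim that $\bar\beta(q+f)\ge\chi Z$ in $\Gamma$ up to time $t$. For $r\ge1/4$ this holds because $q\ge\chi Z+\rho$. For $r<1/4$ it holds because $\chi=0$ and $q+f\ge-\rho/2$. Now let $y=X-x-q$ on $\Gamma$. The noise cancels, since $\chi\psi=\psi$, and
$$G_\Gamma y(s)=-\bar v-\int_0^s\big(\bar\beta(y+q+f)-\chi Z\big)\,ds'.$$
The integrand is nonnegative on $\{y>0\}$. Lemma \ref{l:comp}(i), applied on $\Gamma$, gives $G(X(t)-x)\le\chi w(t)+\bar v$ in $\Gamma$. Since $\bar\beta$ is odd, the same argument gives $G(X(t)-x)\ge\chi w(t)-\bar v$. Thus $G(X(t)-x)$ vanishes in $\Gamma\cap\{r<\delta\}$, and by symmetry in the whole disc $\{r<\delta\}$. Therefore $X(t)=x$ in that disc.

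{\bf Step 3: Separating the laws.} Choose $\eta\in C_c^\infty(D)$ with $\|\eta\|_1=1$ and $c_0:=\ip{x_1-x_0}\eta>0$. The function $\eta_\delta=\eta(\cdot/\delta)$ is supported in $\{r<\delta\}$, and it satisfies $\|\eta_\delta\|_1=1$ and $\ip{x_1-x_0}{\eta_\delta}=c_0\delta^2$. For large $t$, the function
$$F(y)=\min\{|\ip{y-x_0}{\eta_\delta}|,\,c_0\delta^2\}$$
is $1$-Lipschitz for the metric $1\wedge\|y-y'\|$. By Step 2, $P_tF(x_1)\ge\frac34c_0\delta^2$ and $P_tF(x_0)\le\frac14c_0\delta^2$. Hence $d(P_t^*\delta_{x_0},P_t^*\delta_{x_1})\ge\frac12c_0\delta^2$, which is the assertion.
\end{proof}

\end{document}
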